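# Local convergence of PageRank, uniformly in the damping factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garavaglia, van der Hofstad and Litvak proved that local weak convergence of directed graphs implies convergence of PageRank for a fixed damping factor $c<1$. We extend their theorem to arbitrary damping factors $c_n\in[0,1]$, including the stationary distribution at $c=1$. Under their hypothesis alone, PageRank is determined by the local limit up to a locally constant factor. We characterise, by an expansion condition, when this factor is globally constant, and give a criterion for Wasserstein convergence uniformly in $c$. For the directed configuration model we find a sharp $L\log L$ threshold on the in-degrees. Previous results required $2+\eta$ moments and bounded out-degrees.

## 1. Introduction

### Setting

Let $G_n$ be a directed multigraph on $[n]$, with $e_{xy}$ edges from $x$ to $y$, in-degrees $d_x^-$ and out-degrees $d_x^+$. Put $P_n(x,y)=e_{xy}/d_x^+$, with a zero row if $d_x^+=0$, and $T_nf(y)=\sum_x f(x)P_n(x,y)$. The graph-normalised PageRank is
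$$R_{n,c}=(1-c)\sum_{k\ge0}c^kT_n^k1\quad(0\le c<1),\qquad R_{n,1}=\lim_{c\uparrow1}R_{n,c}.$$
If all out-degrees are positive, then $R_{n,1}/n$ is a stationary distribution of $P_n$. Let $\psi_{n,c}$ be the empirical distribution of $R_{n,c}$. For a uniform vertex $o_n$, write $\|f\|_1=\mathbb E|f(o_n)|$ and $\|f\|_0=\mathbb E\min(|f(o_n)|,1)$.

Local convergence is meant as in [1]. The incoming neighbourhoods of $o_n$, with vertices marked by their out-degrees, converge in law to those of a locally finite marked rooted digraph $(G,o)$. Every vertex of $G$ has a directed path to $o$. We still denote the marks by $d_x^+$.

For a function $f$ of rooted graphs, let $f(x)$ be its value on the part of $G$ that can reach $x$, rooted at $x$. We identify $f$ with the random variable $f(o)$. Put
$$Tf(o)=\sum_x\frac{e_{xo}}{d_x^+}f(x),\qquad \mathcal R_c=(1-c)\sum_{k\ge0}c^kT^k,\qquad R_c=\mathcal R_c1.$$

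Functions $f_n:[n]\to[0,\infty]$, possibly random, can be carried as extra marks, called *decorations*. Since $[0,\infty]$ is compact, the decorated graphs are tight. We call their subsequential local limits *decorated limits*. We write $f_n\rightsquigarrow f$ if $(G_n,o_n,f_n(o_n))$ converges in law to $(G,o,f(o))$.

### Previous results

The main theorem of Garavaglia, van der Hofstad and Litvak [1] says that $R_{n,c}(o_n)$ converges in law to $R_c$ for **fixed** $c<1$. It remains the general result used in later work, such as [2]. Fraiman, Lin and Olvera-Cravioto [3] treat more general recursions on graphs with Galton–Watson limits, and use a contraction assumption to pass to the stationary regime. The truncation error $c^N$ behind these arguments gives nothing when $c\to1$.

For sparse digraphs with $c$ at or near $1$, the limit theorems I know are model-specific. For the directed configuration model they are as follows.

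- Bordenave, Caputo and Salez [4] found the Wasserstein limit of $\psi_{n,1}$ when all degrees are bounded and at least 2.
- Caputo and Quattropani [5] treated $c_n\to1$ under the same assumptions.
- Cai, Caputo, Perarnau and Quattropani [6] extended the result of [4] to $2\le d_x^+\le K$ and in-degrees with bounded $(2+\eta)$-th moment. They call it "an important and challenging open problem" to replace $2+\eta$ in their results by $1+\eta$, or even by $1$.

### New results

The first theorem has exactly the hypothesis of [1].

**Theorem 1.** *Let the possibly random graphs $G_n$ converge locally in distribution to $(G,o)$.*

*(a) As $c\uparrow1$, $R_c$ converges in probability to a function $H=:R_1$ with $TH=H$ and $\mathbb EH\le1$.*

*(b) Let $c_n\to c$ in $[0,1]$. If $c<1$, then $R_{n,c_n}\rightsquigarrow R_c$. If $c=1$, then for every decorated limit $(G,o,F)$ of $(G_n,o_n,R_{n,c_n})$ there is a finite random variable $\Theta$ such that, almost surely,*
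$$F(x)=\Theta H(x)\quad\text{for all vertices }x\text{ of }G.$$

The factor $\Theta$ can be non-constant. On the path $1\to2\to\dots\to n$ we have $H=1$ and $R_{n,c}(i)=1-c^i$. Taking $c_n=1-1/n$ gives $\Theta=1-e^{-U}$ with $U$ uniform on $[0,1]$.

In the next two theorems the $G_n$ are deterministic and locally convergent. Random graphs are handled through almost surely convergent subsequences, as in Section 4.4.

Choose functions $H_n\rightsquigarrow H$ and sets $C_n$ with $1_{C_n}\rightsquigarrow1_{\{H>0\}}$. These exist and are unique up to negligible changes (Section 2). Say that $f_n$ is *asymptotically proportional to $H$* if $\inf_{\theta\ge0}\|f_n-\theta H_n\|_0\to0$. Call sets $A_n$ *almost closed* if $\sum_{x\in A_n}(1-P_n(x,A_n))=o(n)$. Consider three properties.

- **(E)** There is no subsequence along which $C_n$ contains two disjoint almost closed sets of size at least $\alpha n$, for some $\alpha>0$.
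- **(P)** For all $c_n\to1$ in $[0,1)$ and all $b_n\ge0$ with $\|b_n\|_1\le1$, the personalised PageRank $(1-c_n)\sum_kc_n^kT_n^kb_n$ is asymptotically proportional to $H$.
- **(R)** For all $c_n\to1$ in $[0,1]$, the PageRank $R_{n,c_n}$ is asymptotically proportional to $H$, and remains so when the out-edges of any $o(n)$ vertices are deleted.

Condition (E) is a weak, directed analogue of the large-set expansion of Alimohammadi, Borgs and Saberi [7].

**Theorem 2.** *Properties* (E) *and* (P) *are equivalent, and they imply* (R). *If the set $\{x\in G:H(x)>0\}$ is almost surely empty or infinite, then all three are equivalent. This is the case whenever $G$ has no directed cycles.*

*Under* (E), *with $d_{LP}$ the Lévy–Prokhorov metric,*
$$\sup_{c\in[0,1]}\ \inf_{\theta\ge0}\ d_{LP}\big(\psi_{n,c},\mathrm{Law}(\theta R_c)\big)\to0.\tag{1}$$
*If $H=0$, then* (E) *holds automatically and one can take $\theta=1$.*

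In general the scalar $\theta$ is needed. In a strongly connected digraph with all in- and out-degrees 2, deleting the out-edges of one vertex changes $R_{n,1}$ from $1$ to $0$.

**Theorem 3.** *Assume* (E) *and that all out-degrees are positive. Then, in the Wasserstein metric $\mathcal W_1$,*
$$\sup_{c\in[0,1]}\mathcal W_1\big(\psi_{n,c},\mathrm{Law}(R_c)\big)\to0\tag{2}$$
*if and only if $\mathbb EH=1$ and the variables $R_{n,1}(o_n)$ are uniformly integrable.*

For example, (2) holds for undirected graphs that satisfy (E), have no isolated vertices, and have uniformly integrable degrees. There PageRank is at most the degree for every $c$ [2], which gives both conditions.

In the *directed configuration model*, vertex $x$ has $d_x^+$ tails and $d_x^-$ heads, and the $m$ tails are matched uniformly at random to the $m$ heads. Assume that
$$\min_xd_x^+\ge2,\qquad(d^-_{o_n},d^+_{o_n})\xrightarrow{d}(D^-,D^+),\qquad m/n\to\lambda=\mathbb ED^-=\mathbb ED^+<\infty.\tag{3}$$
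Let $(D_*^-,D_*^+)$ have the law of $(D^-,D^+)$ biased by $D^+$. We use the convention $0\log0=0$.

**Theorem 4.** *Assume* (3).

*(a) Suppose that $d^-_{o_n}\log d^-_{o_n}$ is uniformly integrable. Then the stationary distribution is unique with high probability, and* (2) *holds in probability. Moreover*
$$H\overset d=\frac1\lambda\sum_{i=1}^{D^-}Y_i,\qquad Y\overset d=\frac1{D_*^+}\sum_{i=1}^{D_*^-}Y_i,\qquad\mathbb EY=1,$$
*where the $Y_i$ are independent copies of $Y$, independent of the degrees.*

*(b) Suppose that $\mathbb E[D^-\log D^+]<\infty$ and $\mathbb E[D^-\log D^-]=\infty$. Then $H=0$. Every stationary distribution, and $R_{n,c_n}/n$ for every $c_n\to1$, puts mass $1-o_{\mathbb P}(1)$ on a set of $o_{\mathbb P}(n)$ vertices.*

This answers the problem of [6] for the limiting empirical law. A bounded $(1+\eta)$-th moment suffices, even with unbounded out-degrees, and a first moment does not. We do not treat the cutoff and extreme-value results of [6].

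## 2. The limit operator

Everything in this section holds on any decorated limit, and functions may depend on the decorations.

**Lemma 5.** *For measurable $f\ge0$ we have $\mathbb ETf\le\mathbb Ef$. A property that holds almost surely at $o$ holds almost surely at every vertex.*

*Proof.* If $f\ge0$ is bounded and continuous, then $Tf$ is continuous and nonnegative. Hence
$$\mathbb ETf\le\liminf\|T_nf\|_1\le\lim\|f\|_1=\mathbb Ef,$$
where the norms are taken on $G_n$. So the finite Borel measure $A\mapsto\mathbb ET1_A$ is dominated by the law of the limit, which proves the first claim. If $A$ is a null set, then $T^k1_A=0$ almost surely for all $k$, which proves the second. ∎

If $f_n\rightsquigarrow f$, then in every decorated limit the decoration $f_n$ becomes $f$ at the root, and hence at all vertices. Therefore such convergences hold jointly, and they are preserved by $T$ and by continuous operations.

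To construct $H_n$ and $C_n$, approximate $H$ and $1_{\{H>0\}}$ in probability by functions and indicators of finite-radius neighbourhoods, and let the radius grow slowly with $n$. Uniqueness follows from joint convergence.

Call $g$ *invariant* if $g\in L^1$ and $Tg=g$.

**Lemma 6.**

1. *If $g\in L^1$ and $0\le g\le Tg$, then $g$ is invariant. If $g$ is invariant and $0\le f\le g$, then $\mathbb ETf=\mathbb Ef$.*
2. *If $g$ is invariant, then so is $g_+$. Almost surely, if $g(x)>0$ at some vertex $x$, then $g(o)>0$.*

*Proof.* The first claim in (1) follows from $\mathbb ETg\le\mathbb Eg$. For the second, the inequalities of Lemma 5 for $f$ and $g-f$ add up to an equality.

For (2), we have $g_+=(Tg)_+\le T(g_+)$, so $g_+$ is invariant. The equation $g_+=T(g_+)$ holds at every vertex, and so positivity propagates along directed paths. ∎

The next lemma is an Abel-mean version of Krengel's stochastic ergodic theorem [8]. Its proof uses two classical facts.

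- *Mean ergodic theorem* [8]. For a linear contraction of a Banach space, the Cesàro means of a vector with relatively weakly compact orbit converge in norm to a fixed vector. Hence so do its Abel means.
- *Komlós's theorem* [9]. An $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost surely to an integrable limit.

**Lemma 7.** *Let $0\le b\in L^1$. As $c\uparrow1$, $\mathcal R_cb$ converges in probability to an invariant function $\mathcal R_1b$. If $g\ge0$ is invariant and vanishes on $\{b=0\}$, then $g$ vanishes on $\{\mathcal R_1b=0\}$.*

*Proof.* By taking a countable positive combination, choose an invariant $h\ge0$ for which $C=\{h>0\}$ has maximal probability. Then every nonnegative invariant function vanishes off $C$.

The sets $\{f:|f|\le Kh\}$ are weakly compact in $L^1$ and are preserved by $T$. Their union is dense in $L^1(C)$. Hence $T$ preserves $L^1(C)$, and for each $f\in L^1(C)$ the function $\mathcal R_cf$ converges in $L^1$ to an invariant function.

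*Convergence on $C$.* Put $u_k=1_{C^c}T^kb$, $b_0=1_Cb$ and $b_k=1_CTu_{k-1}$. Then $Tu_{k-1}=u_k+b_k$, so $\sum_k\mathbb Eb_k\le\mathbb Eb$. By induction, $1_CT^kb=\sum_{j\le k}T^{k-j}b_j$. Thus
$$1_C\mathcal R_cb=\mathcal R_c\Big(\sum_jc^jb_j\Big).$$
Since $\sum_jc^jb_j\to\sum_jb_j$ in $L^1(C)$, this converges in $L^1$ to an invariant function.

*Convergence to zero off $C$.* Suppose that $c_i\to1$ and that $f_i=\mathcal R_{c_i}b$ satisfies $\mathbb E[1_{C^c}\min(f_i,1)]\ge\eta>0$. We have $\mathbb E|Tf_i-f_i|\le2(1-c_i)\mathbb Eb\to0$.

Along a subsequence, the Cesàro means of the $f_i$ converge almost surely to some $f\in L^1$. By Lemma 5 they converge at every vertex. As $T$ is a finite sum, it follows that $Tf=f$. By concavity, $\mathbb E[1_{C^c}\min(f,1)]\ge\eta$. This contradicts the maximality of $C$.

*The last claim.* Apply $\mathcal R_c$ to $g\le Kb+(g-Kb)_+$ to get
$$\mathbb E(g-K\mathcal R_cb)_+\le\mathbb E(g-Kb)_+.$$
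Letting $c\uparrow1$ and then $K\to\infty$ gives $\mathbb E[g;\mathcal R_1b=0]\le\mathbb E[g;b=0]=0$. ∎

Set $H=\mathcal R_11$. Like $R_c$, it does not depend on the decorations.

**Proposition 8.** *On any decorated limit, every invariant $F\ge0$ satisfies $F(x)=\Theta H(x)$ at all vertices, for a single finite random variable $\Theta$.*

*Proof.* By Lemma 7 with $b=1$, $F$ vanishes wherever $H$ does. If $H(o)=0$, then $H$ vanishes at all vertices by Lemma 6, and we take $\Theta=1$.

Otherwise set $\Theta=F(o)/H(o)$. If $F(x)>\Theta H(x)$, choose a rational $s>\Theta$ with $F(x)>sH(x)$. Lemma 6, applied to $F-sH$, gives $F(o)>sH(o)$, a contradiction. The opposite inequality is excluded in the same way, using $sH-F$. ∎

## 3. Proofs of Theorems 1–3

### Proof of Theorem 1

Part (a) follows from Lemma 7 and Fatou's lemma.

For $c<1$ we use the argument of [1]. The series truncated at $k=N$ is jointly continuous in the damping factor and the rooted graph. The $L^1$ truncation errors are at most $c_n^{N+1}$ on $G_n$ and $c^{N+1}$ on $G$. Letting $n\to\infty$ and then $N\to\infty$ gives $R_{n,c_n}\rightsquigarrow R_c$.

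For $c_n\to1$, consider more generally nonnegative functions with
$$f_n=c_nT_n(\xi_nf_n)+(1-c_n)b_n,\qquad\|f_n\|_1\le1,\quad\|b_n\|_1\le1,\tag{4}$$
where $\xi_n$ is the indicator of the vertices whose out-edges are kept. In any decorated limit $(F,\xi)$ of $(f_n,\xi_n)$ we have $\mathbb EF\le1$, so $F$ is finite at all vertices. The root has finitely many in-neighbours, so (4) passes to the limit:
$$F=T(\xi F).\tag{5}$$
If $\|1-\xi_n\|_1\to0$, then $\xi\equiv1$, and Proposition 8 gives $F=\Theta H$. The case $\xi_n=b_n=1$ proves (b). ∎

### Proof of Theorem 2: sufficiency of (E)

Assume (E). Let $f_n$ satisfy (4) with $c_n\to1$ and $\|1-\xi_n\|_1\to0$. We claim:

> (∗) Every subsequence has a further subsequence along which $f_n\rightsquigarrow\theta H$ for a constant $\theta$.

Pass to a decorated limit $F=\Theta H$, and suppose that $\Theta$ is not almost surely constant on $\{H>0\}$. Choose $s>0$, not an atom of $\Theta$, such that $A=\{F>sH\}$ and $B=\{F<sH\}$ both have positive probability. The disjoint sets
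$$A_n=C_n\cap\{f_n>sH_n\},\qquad B_n=C_n\cap\{f_n<sH_n\}$$
converge, as decorations, to $A$ and $B$.

The function $g=(F-sH)_+$ is invariant. By Lemma 6, $T\min(1,kg)$ has the same mean as $\min(1,kg)$. It is also at most $kg$, so it vanishes off $A$. Letting $k\to\infty$ gives $\mathbb E[1_AT1_A]=\mathbb P(A)$. By Fatou's lemma,
$$0\le\frac1n\sum_{x\in A_n}\big(1-P_n(x,A_n)\big)=\|1_{A_n}\|_1-\|1_{A_n}T_n1_{A_n}\|_1\to0.$$
So $A_n$ is almost closed, and likewise so is $B_n$. This contradicts (E) and proves (∗).

Properties (P) and (R) follow from (∗). If (1) failed, it would fail along a subsequence with $c_n\to c$. This is excluded by Theorem 1 when $c<1$ and by (∗) when $c=1$, because $c\mapsto R_c$ is continuous in probability on $[0,1]$. If $H=0$, then $|C_n|=o(n)$, so (E) holds, and (∗) holds with $\theta=1$.

### Proof of Theorem 2: necessity of (E)

**Lemma 9.** *Let $A_n\subset C_n$ be almost closed, with decorated limit $A$. Then $A\subset\{H>0\}$, no edge of $G$ leaves $A$, and both $H1_A$ and $H1_{A^c}$ are invariant.*

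*Proof.* The inclusion is clear. Since $\|1_{A_n^c}T_n1_{A_n}\|_1\to0$, we have $1_{A^c}T1_A=0$, so no edge leaves $A$. Thus $T(H1_A)\le H1_A$. The two sides have equal means by Lemma 6, so they are equal. Subtracting from $H$ gives the claim for $A^c$. ∎

Suppose that (E) fails. Pass to a subsequence along which disjoint almost closed sets $A_n,B_n\subset C_n$ converge to sets $A,B$ of positive probability. It suffices to produce rankings $f_n$ with
$$\|1_{A_n}f_n\|_0\to0,\qquad\liminf\|f_n\|_0>0.\tag{6}$$
Indeed, suppose that also $\|f_n-\theta_nH_n\|_0\to0$. Since $H>0$ on $A$, the first condition forces $\theta_n\to0$. This contradicts the second.

*Failure of* (P). Define
$$u_{n,c}=(1-c)\sum_kc^k(1_{B_n}T_n)^k1_{B_n},\qquad v_{n,c}=(1-c)\sum_kc^kT_n^k1_{B_n}.$$
The first sum counts only paths inside $B_n$, so $u_{n,c}\le v_{n,c}$. For fixed $c<1$, truncation and Lemma 9 show that both converge to $\mathcal R_c1_B$, which vanishes off $B$. Lemma 7 with $g=H1_B$ shows that $\mathcal R_11_B>0$ on $B$. So if $c_n\to1$ slowly enough, then
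$$\liminf\|u_{n,c_n}\|_0>0,\qquad\|1_{A_n}v_{n,c_n}\|_0\to0.$$
Thus $v_{n,c_n}$ satisfies (6).

*Failure of* (R). Assume that $\{x:H(x)>0\}$ is almost surely empty or infinite. This holds when $G$ has no directed cycles, because $TH=H$ gives each vertex of this set an in-neighbour in the set.

Select each vertex of $A_n$ independently with probability $\varepsilon>0$, and delete the out-edges of the selected vertices. Let $f_n$ be the resulting PageRank, with the same $c_n$ as above. Paths inside $B_n$ are unaffected, so $f_n\ge u_{n,c_n}$.

In any decorated limit, (5) gives $F=T(\xi F)\le TF$. Hence $F$ is invariant, $F=\Theta H$, and $T((1-\xi)F)=0$. The last identity holds at all vertices, so $F$ vanishes at every selected vertex other than $o$.

If $o\in A$, then all vertices with $H>0$ lie in $A$, by Lemma 6 applied to $H1_{A^c}$. There are infinitely many of them, so almost surely one other than $o$ is selected. Thus $\Theta=0$ on $A$.

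It follows that $\|1_{A_n}f_n\|_0\to0$ on average over the selection, for every fixed $\varepsilon$. Let $\varepsilon=\varepsilon_n\to0$ slowly, and fix a suitable outcome of the selection for each $n$. This gives (6) with only $o(n)$ selected vertices. ∎

### Proof of Theorem 3

Convergence in $\mathcal W_1$ at $c=1$ implies uniform integrability and convergence of the means. This proves necessity.

Conversely, assume both conditions. In (∗), applied to $R_{n,1}$, comparing means gives $\theta=1$. So $R_{n,1}\rightsquigarrow H$. The same argument applies to $n\pi_n$ for any stationary distributions $\pi_n$ with $n\pi_n(o_n)$ uniformly integrable.

Since $\mathbb ET^k1$ is nonincreasing in $k$, the mean $\mathbb ER_c$ is nonincreasing in $c$. Fatou's lemma then gives $1\ge\mathbb ER_c\ge\mathbb EH=1$. By Scheffé's lemma, $c\mapsto R_c$ is continuous in $L^1$ on $[0,1]$.

For $a\le c<1$ we have $R_{n,c}=QR_{n,a}$, where
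$$Q=\frac{1-c}{1-a}(I-aT_n)(I-cT_n)^{-1}=\frac{1-c}{1-a}\Big(I+(c-a)\sum_{k\ge1}c^{k-1}T_n^k\Big).$$
This is a convex combination of powers of $T_n$. It is therefore an $L^1$ contraction that fixes $R_{n,1}$. Hence
$$\sup_{c\ge a}\|R_{n,c}-R_{n,1}\|_1\le\|R_{n,a}-R_{n,1}\|_1\longrightarrow\mathbb E|R_a-H|.$$
The limit holds by joint convergence in law together with convergence of the means. It tends to $0$ as $a\uparrow1$.

Together with Theorem 1, this gives $R_{n,c_n}\rightsquigarrow R_c$ for every $c_n\to c$ in $[0,1]$. All the means equal 1, so the laws converge in $\mathcal W_1$. Compactness of $[0,1]$ and $L^1$ continuity of $R_c$ give (2). ∎

## 4. Proof of Theorem 4

Write $P=P_n$ and $\rho(x)=d_x^-/m$. Measures are row vectors, "whp" means with probability tending to 1, and $n$ is large.

To *expose* a tail is to match it to a uniformly chosen free head. While at most $m/2$ tails have been exposed, an exposure lands in a given vertex set $S$ with conditional probability at most $2\rho(S)$.

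In an exploration, a vertex is *seen* if it is a starting vertex or the endpoint of an exposed edge. An exposure is a *collision* if it lands at a vertex already seen.

### 4.1 The limit

By [1, Section 6.1], $G_n$ converges locally in probability to a Galton–Watson tree directed towards its root. The root has degrees $(D^-,D^+)$, and the other vertices have independent degrees distributed as $(D_*^-,D_*^+)$.

We use Biggins's theorem in the form proved by Lyons [10]. Consider a supercritical weighted branching process whose offspring weights $(w_i)$ satisfy $\mathbb E\sum w_i=1$ and $-\infty<\mathbb E\sum w_i\log w_i<0$. Let $Y$ be the limit of its total-weight martingale. Then $\mathbb EY=1$ if $\mathbb E[(\sum w_i)\log_+\sum w_i]<\infty$, and $Y=0$ otherwise.

Apply this with $D_*^-$ children, each of weight $1/D_*^+$. The three expectations above equal
$$1,\qquad-\mathbb E[D^-\log D^+]/\lambda,\qquad\mathbb E[D^-\log_+(D^-/D^+)]/\lambda.$$
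The second is finite in case (b) by assumption, and in case (a) because $D^-\log D^+\le D^-\log D^-+D^+$. So $\mathbb EY=1$ in case (a) and $Y=0$ in case (b).

Let $\mathcal F_k$ be generated by the degrees up to generation $k$. Then $M_k=T^k(d^-/\lambda)$ is a mean-one martingale with limit $\lambda^{-1}\sum_{i\le D^-}Y_i$. Since $d^+\ge2$ and $\mathbb E[1/D_*^+]=1/\lambda$,
$$T^{k+1}1\le\tfrac\lambda2M_k,\qquad\mathbb E[T^{k+1}1\mid\mathcal F_k]=M_k.$$

In case (a), $(M_k)$ is uniformly integrable. Hence so are $(T^k1)$ and $(R_c)$. Thus $\mathbb E[H\mid\mathcal F_k]=M_k$, so $H=\lim M_k$ and $\mathbb EH=1$.

In case (b), $T^k1\to0$ almost surely, so $H=0$. Let $f_n$ be $R_{n,c_n}$ with $c_n\to1$, or $n$ times any stationary distribution. By (5) and Proposition 8, $\|f_n\|_0\to0$. So $\{f_n\ge1\}$ has $o_{\mathbb P}(n)$ vertices, and its complement has $f_n/n$-mass $o_{\mathbb P}(1)$. This proves (b).

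For (a), it remains to verify (E) and uniform integrability.

### 4.2 Expansion

**Lemma 10.** *For each $\alpha\in(0,1)$ there is $\varepsilon\in(0,\alpha)$ such that whp no vertex set $U$ has all of the following properties:*

- *$|U|\ge\alpha n$ and $\rho(U)\le1/2$;*
- *at most $\varepsilon n$ edges leave $U$;*
- *all of $U$ is reachable within $U$ from some $S\subset U$ with $|S|\le\varepsilon n$.*

*Proof.* Fix a vertex set $S$ and a set $\mathcal X$ of tails, both of size at most $\varepsilon n$. Start from $S$ and repeatedly expose the tails of seen vertices that are not in $\mathcal X$. Stop when none remain or when the seen set has $\rho$-mass above $1/2$. The $i$-th exposure finds a new vertex with conditional probability at least
$$\frac{m/2}{m-i+1}\ge\frac12+\frac{i-1}{2m}.$$

Suppose that $U$ is as in the statement, with seed set $S$ and leaving edges $\mathcal X$. Then the exploration finds exactly $U$, after $k\ge2|U|-\varepsilon n\ge\alpha n$ exposures. At most $|U|\le(k+\varepsilon n)/2$ of these find new vertices. So the number of new vertices minus its compensator reaches a value at most
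$$\frac{\varepsilon n}2-\frac{k(k-1)}{4m}\le-\frac{\alpha^2n}{20\lambda},$$
provided that $\varepsilon\le\alpha^2/(10\lambda)$.

By the maximal Azuma inequality, this has probability at most $e^{-\kappa n}$, where $\kappa>0$ does not depend on $\varepsilon$. There are $\exp(O(\varepsilon\log(1/\varepsilon))n)$ choices of $(S,\mathcal X)$. A small $\varepsilon$ completes the proof. ∎

We claim that (E) holds for any deterministic sequence that satisfies (3), has a tree as its local limit, and eventually satisfies the conclusion of Lemma 10 for each rational $\alpha$.

Suppose not. Then along a subsequence, one of the two disjoint almost closed sets $A_n\subset C_n$ has $\rho(A_n)\le1/2$ and $|A_n|\ge2\alpha n$, with $\alpha$ rational. By (3) the out-degrees are uniformly integrable, so only $o(n)$ edges leave $A_n$.

By Lemma 9, every vertex of a decorated limit $A$ has an in-neighbour in $A$. The limit is a tree. So for each fixed $\ell$, all but $o(n)$ vertices of $A_n$ are reachable within $A_n$ from at least $\ell$ distinct vertices.

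Choose $\ell$ with $e^{-\varepsilon\ell}<1/4$. A uniform subset of $A_n$ of size $\lfloor\varepsilon n\rfloor$ then reaches, within $A_n$, at least half of $A_n$ in expectation. Fix a subset that does so, and let $U$ be the set it reaches. Every edge leaving $U$ also leaves $A_n$. This contradicts Lemma 10 and proves the claim.

### 4.3 Small sets carry little stationary mass

Assume the hypothesis of (a). Let $\omega_n(\delta)$ be the maximum of $\pi(A)$ over all stationary distributions $\pi$ and all sets with $|A|\le\delta n$. We prove that
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb E\,\omega_n(\delta)=0.\tag{7}$$

Define
$$r(k)=\max_{|S|\le k}\rho(S),\qquad q=r(\sqrt n),\qquad\gamma(K)=\sup_n\sum_{j\ge0}\rho\{d^->K2^{j/2}\}.$$
The $L\log L$ hypothesis gives $\gamma(K)\to0$ as $K\to\infty$. For every $z>0$,
$$r(k)\le\rho\{d^->z\}+kz/m.\tag{8}$$
Taking $z=n^{1/4}$ gives $q=o(1/\log n)$. Separating the $\lfloor\sqrt n\rfloor$ largest atoms gives $\sum_y\rho(y)^2\le q^2+n^{-1/2}$. Hence $t=\min\{\log^2n,\sqrt{(\log n)/q}\}$ satisfies
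$$t/\log n\to\infty,\qquad tq\to0,\qquad t^2\sum_y\rho(y)^2\to0.\tag{9}$$

Put $\beta=1-1/t$ and $\Gamma=(1-\beta)\sum_s\beta^sP^s$. The *killed walk* dies with probability $1/t$ before each step. Started from $x$, its final position has law $\Gamma(x,\cdot)$.

**Lemma 11.** *Whp, $\Gamma(x,y)\le4/t$ for all $x,y$.*

*Proof.* The Green function of the killed walk is $g=t\Gamma$. Since $g(x,y)\le g(y,y)$, its maximum $g^*$ is attained at some $(y,y)$.

For an edge $e$ from $z$ to $y$, let $p_e$ be the probability that the killed walk from $y$ makes its first return through $e$. The expected number of traversals of $e$ is
$$g^*p_e=\beta g(y,z)/d_z^+\le g^*/2.$$
So $p_e\le1/2$, while $p:=\sum_ep_e=1-1/g^*$. If $g^*>4$, then $\sum_{e\ne e'}p_ep_{e'}\ge p(p-\frac12)\ge\frac3{16}$.

Let $Q_y$ be the probability, given the graph, that two independent killed walks from $y$ together traverse two distinct edges into $y$. We have shown that $g^*>4$ implies $\sum_yQ_y\ge3/16$.

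To bound $\mathbb EQ_y$, first sample the total lifetime $N$ of the two walks, and then expose the graph as they move. Two different steps must expose heads at $y$. Hence
$$\sum_y\mathbb EQ_y\le4\,\mathbb E[N^2]\sum_y\rho(y)^2+n\,\mathbb P(N>m/2).$$
Here $N$ is a sum of two geometric variables of mean less than $t\le\log^2n$. So the bound tends to zero by (9), and Markov's inequality finishes the proof. ∎

The next lemma combines exploration by largest weight, as in [4], with the "push" operation of Andersen, Chung and Lang [11].

**Lemma 12.** *There is a constant $K$ such that whp, for every $x$, some measure $\sigma_x\le K\rho$ of mass at least $1/2$ satisfies $\delta_x\Gamma\ge\sigma_x\Gamma$.*

*Proof.* Fix $x$ and put $L=\lceil\log n\rceil$. We explore from $x$, keeping weights $\nu(e)\ge0$ on the unexposed tails of seen vertices. The weights depend only on the exposed edges, and their total is at most 1.

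Let $\hat\nu(y)$ be the total weight of the tails that lead to $y$ in the completed graph. We maintain the inequality
$$\delta_x\Gamma\ge\hat\nu\Gamma.\tag{10}$$
For $u>0$ we use the potential $\Phi_u=\sum_e(2\nu(e)/u-1)_+\le2/u$. Replacing a weight $w>u$ by $d\ge2$ weights equal to $\beta w/d$ lowers $\Phi_u$ by at least 1. So does discarding that weight.

*Stage 1.* Let $\nu(e)$ be the probability that $e$ is the first unexposed edge traversed by the killed walk from $x$. Then (10) holds by the strong Markov property. As long as some tail has weight $w>1/L$, expose it and update $\nu$.

If the exposure finds a new vertex $y$, then $w$ is replaced by $d_y^+$ weights $\beta w/d_y^+$. So $\Phi_{1/L}$ falls by at least 1. In a collision, $w$ is removed and the other weights increase by at most $w$ in total. So $\Phi_{1/L}$ rises by at most 1.

Since $\Phi_{1/L}\le2L$ initially, the stage can last $4L$ steps only if at least $L$ of these are collisions. This has probability at most $2^{4L}(2q)^L=o(1/n)$.

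Otherwise the stage ends with at most $4L$ seen vertices and all weights at most $1/L$. A walk that traverses no unexposed edge dies at a seen vertex. So on the event of Lemma 11, the total weight is at least $1-16L/t=1-o(1)$.

*Stage 2.* As long as some weight exceeds $K/m$, expose a tail of largest weight $w$. If there is a collision, discard $w$. If the exposure finds a new vertex $y$, give each tail of $y$ the weight $\beta w/d_y^+$. This preserves (10), because $\delta_y\Gamma\ge\beta\delta_yP\Gamma$.

Let $w_1\ge w_2\ge\cdots$ be the weights exposed in this stage. Using $\Phi_u$ with $u\uparrow w_k$ gives $w_k\le2/k$. Hence
$$w_k\le a_k:=\min(1/L,2/k),$$
and there are at most $2m/K$ steps. The factors $\beta$ lose total weight at most $\sum_ka_k/t=O((\log n)/t)=o(1)$.

Let $I_k$ indicate that step $k$ takes place and is a collision. For $K\ge8$, its conditional probability is at most $2r(4L+k)$. Set
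$$\eta=\sum_{k\le2m/K}2a_k\,r(4L+k).$$
The terms with $k\le4L$ contribute at most $8q$. Each other term is at most $4r(2k)/k$. Group these terms into blocks $2^{-j}m/K<k\le2^{1-j}m/K$, for $j\ge0$. On each block $\sum1/k\le1$. Applying (8) with $z=\sqrt K2^{j/2}$ gives
$$\eta\le8q+4\sum_{j\ge0}r(2^{2-j}m/K)\le8q+4\gamma(\sqrt K)+55/\sqrt K.$$
Fix $K$ so large that $\eta\le e^{-9}$ for all large $n$.

We have $La_k\le1$, and $e^{9v}-1\le e^9v$ for $v\in[0,1]$. Successive conditioning therefore gives
$$\mathbb E\exp\Big(9L\sum_ka_kI_k\Big)\le\exp(e^9\eta L)\le e^L.$$
So collisions discard weight more than $1/3$ with probability at most $e^{-2L}\le n^{-2}$.

Take a union bound over $x$ and intersect with the event of Lemma 11. Whp, every exploration ends with total weight at least $1/2$ and all weights at most $K/m$. Then $\sigma_x=\hat\nu\le K\rho$ is as required. ∎

**Lemma 13.** *For $s\le\sqrt n$, $J>0$ and $\delta>0$,*
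$$\mathbb E\max_{|A|\le\delta n}\rho P^s(A)\le2sq+2\gamma(J)+\sqrt{7J\delta}.$$

*Proof.* We use a truncated second moment. Run a walk $X_0,\dots,X_s$ with $X_0\sim\rho$. Call it *good* if its vertices are distinct and $d^-(X_{s-j})\le J2^{j/2}$ for $0\le j\le s$. Exposing the graph along the walk and considering the first violation gives
$$\mathbb P(\text{not good})\le2sq+2\gamma(J).$$

Let $Z(y)$ be the probability, given the graph, that the walk is good and ends at $y$. Then $\mathbb E\sum_yZ(y)^2$ is the probability that two conditionally independent walks are both good and have the same endpoint. Expose the first walk, assume that it is good, and then expose the second.

Suppose that the second walk is good and ends at $X_s$. Let $j$ be the length of the longest common terminal sequence of edges.

If $j<s$, then step $s-j$ of the second walk enters $X_{s-j}$ by a different edge from the one used by the first walk. Both walks are self-avoiding, so this edge is newly exposed. The probability of such an exposure is at most $2\rho(X_{s-j})$. The probability of then following the $j$ prescribed edges is at most $2^{-j}$.

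The case $j=s$ has probability at most $\rho(X_0)2^{-s}$. Thus
$$\mathbb E\sum_yZ(y)^2\le\sum_{j\ge0}\frac{2J2^{j/2}}m2^{-j}\le\frac{7J}m.$$
By Cauchy–Schwarz, $\mathbb E\max_{|A|\le\delta n}Z(A)\le\sqrt{7J\delta}$. ∎

*Proof of* (7). Work on the event of Lemma 12. Write $\Gamma=\Sigma\Gamma+\Lambda$, where $\Sigma$ has rows $\sigma_x$ and $\Lambda\ge0$ has row sums at most $1/2$. Iterating gives
$$\Gamma^j=\sum_{i=0}^{j-1}\Lambda^i\Sigma\Gamma^{j-i}+\Lambda^j.$$
Every stationary $\pi$ satisfies $\pi=\pi\Gamma^j$ and $\pi\Lambda^i\Sigma\le K\rho$. Hence, for every set $A$,
$$\pi(A)\le2^{-j}+K\sum_{i=1}^j\rho\Gamma^i(A).$$

Each $\rho\Gamma^i$ is a mixture of the measures $\rho P^s$, where the mixing law is deterministic and has mean at most $it$. The values $s>\sqrt n$ have vanishing total weight, and $tq\to0$. So Lemma 13 gives
$$\limsup_n\mathbb E\,\omega_n(\delta)\le2^{-j}+Kj\big(2\gamma(J)+\sqrt{7J\delta}\big).$$
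Let $\delta\downarrow0$, then $J\to\infty$, and then $j\to\infty$. ∎

### 4.4 Conclusion

Consider the following countable family of $[0,1]$-valued statistics of $G_n$:

- the frequencies of all finite marked neighbourhoods;
- the indicators of the events in Lemma 10, for rational $\alpha$;
- the numbers $\omega_n(1/k)$, for $k\ge1$.

Every subsequence has a further subsequence along which these converge jointly in law. By Skorokhod's representation theorem, we may couple the graphs so that they converge almost surely.

Almost surely, the coupled sequence converges locally to the tree of Section 4.1, for which $\mathbb EH=1$. It satisfies (E) by Section 4.2. By (7) and monotonicity in $k$, it also satisfies $\lim_k\lim_n\omega_n(1/k)=0$. Since $\{n\pi>k\}$ has at most $n/k$ vertices, all the stationary densities $n\pi$ are uniformly integrable. Theorem 3 now gives (2).

If the stationary distribution were not unique for infinitely many $n$, we could choose two sequences of stationary densities with disjoint supports. By the proof of Theorem 3, both would satisfy $n\pi_n\rightsquigarrow H$. Their minimum is zero, so $H=0$, contradicting $\mathbb EH=1$.

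The original subsequence was arbitrary. Hence (2) holds in probability and the stationary distribution is unique whp. This proves Theorem 4(a). ∎

## References

1. A. Garavaglia, R. van der Hofstad, N. Litvak, *Local weak convergence for PageRank*, Ann. Appl. Probab. 30 (2020), 40–79; arXiv:1803.06146.
2. F. Henning, R. van der Hofstad, N. Litvak, *Power-law hypothesis for PageRank on undirected graphs*, arXiv:2407.13730.
3. N. Fraiman, T.-C. Lin, M. Olvera-Cravioto, *Stochastic recursions on directed random graphs*, arXiv:2010.09596.
4. C. Bordenave, P. Caputo, J. Salez, *Random walk on sparse random digraphs*, arXiv:1508.06600.
5. P. Caputo, M. Quattropani, *Mixing time of PageRank surfers on sparse random digraphs*, arXiv:1905.04993.
6. X. S. Cai, P. Caputo, G. Perarnau, M. Quattropani, *Rankings in directed configuration models with heavy tailed in-degrees*, arXiv:2104.08389.
7. Y. Alimohammadi, C. Borgs, A. Saberi, *Locality of random digraphs on expanders*, arXiv:2103.09952.
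8. U. Krengel, *Ergodic Theorems*, de Gruyter, 1985.
9. J. Komlós, *A generalization of a problem of Steinhaus*, Acta Math. Acad. Sci. Hungar. 18 (1967), 217–229.
10. R. Lyons, *A simple path to Biggins' martingale convergence for branching random walk*, in Classical and Modern Branching Processes, Springer, 1997, 217–221.
11. R. Andersen, F. Chung, K. Lang, *Local graph partitioning using PageRank vectors*, FOCS 2006, 475–486.
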